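\documentclass[10pt]{amsart}
\usepackage{latexsym, amsmath, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\R}{\mathbb R}
\newcommand{\Loop}{{\mathcal L}}
\newcommand{\Rec}{{\mathcal R}}
\newcommand{\Ess}{{\mathcal E}}
\newcommand{\Con}{{\mathcal C}}
\renewcommand{\epsilon}{\varepsilon}

\title[focal points and integrals of eigenfunctions]{Focal points, recurrence, and integrals of eigenfunctions over submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e_\lambda$ be an $L^2$-normalized Laplace eigenfunction on a compact $n$-dimensional Riemannian manifold $M$, and let $d\mu$ be a smooth, compactly supported measure on a $d$-dimensional submanifold $\Sigma$. Wyman proved that $\int_\Sigma e_\lambda \, d\mu = o(\lambda^{\frac{n-d-1}{2}})$ when almost no conormal direction loops back to $\Sigma$. We show that in codimension at least two, loops contribute only to the extent that they produce conjugate points. In particular, if $M$ has no conjugate points, then
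\[
	\int_\Sigma e_\lambda \, d\mu = O\big(\lambda^{\frac{n-d-1}{2}}/\sqrt{\log \lambda}\big)
\]
for every $\Sigma$ with $d \leq n-2$. This was previously known for $d < \frac{n-1}{2}$, and it is false for $d = n-1$. We also prove the little-$o$ bound for every hypersurface when the curvature is negative and strictly quarter-pinched. These results establish a conjecture of Canzani and Galkowski in all codimensions greater than one, and in all codimensions for strictly quarter-pinched metrics.
\end{abstract}

\maketitle


\section{Introduction}

Throughout, $(M,g)$ is a smooth, compact Riemannian manifold of dimension $n \geq 2$ with no boundary, and $e_\lambda$ satisfies
\[
	-\Delta_g e_\lambda = \lambda^2 e_\lambda \qquad \text{ and } \qquad \|e_\lambda\|_{L^2(M)} = 1.
\]
We write $e_j$ for an orthonormal basis of eigenfunctions with frequencies $\lambda_j$. Fix an embedded submanifold $\Sigma$ of dimension $d < n$ and a measure $d\mu = h \, d\sigma$, where $d\sigma$ is surface measure and $h \in C_0^\infty(\Sigma)$. Zelditch's sum formula~\cite{Zel},
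\begin{equation}\label{kuznecov}
	\sum_{\lambda_j \leq \lambda} \left| \int_\Sigma e_j \, d\mu \right|^2 = c_{n,d} \|h\|_{L^2(\Sigma)}^2 \lambda^{n-d} + O(\lambda^{n-d-1}),
\end{equation}
implies $\int_\Sigma e_\lambda \, d\mu = O(\lambda^{\frac{n-d-1}{2}})$, and this is attained on the sphere.

Let $\Phi_t$ be the geodesic flow on $S^*M$ and $SN^*\Sigma$ the unit conormal bundle. Extending the work of Sogge and Zelditch~\cite{SZ} on $d = 0$, Wyman~\cite{W1} showed that
\begin{equation}\label{little o}
	\int_\Sigma e_\lambda \, d\mu = o(\lambda^{\frac{n-d-1}{2}})
\end{equation}
whenever the looping set
\[
	\Loop_\Sigma = \{ z \in SN^*\Sigma : \Phi_t z \in SN^*\Sigma \text{ for some } t > 0 \}
\]
has measure zero. Canzani and Galkowski~\cite{CG1}, extending~\cite{STZ}, replaced $\Loop_\Sigma$ by the \emph{recurrent set} $\Rec_\Sigma$. This consists of those $z \in SN^*\Sigma$ which are limits of points $\Phi_{t_i} z \in SN^*\Sigma$, both along a sequence $t_i \to +\infty$ and along a sequence $t_i \to -\infty$. Wyman and Xi~\cite{WX} later derived \eqref{little o} from an averaged condition on the loops, which holds if the first return map has no nonzero invariant $L^1$ measure.

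It is another matter to decide which geometries satisfy such conditions, or admit the stronger bound
\begin{equation}\label{log bound}
	\int_\Sigma e_\lambda \, d\mu = O\big(\lambda^{\frac{n-d-1}{2}}/\sqrt{\log \lambda}\big).
\end{equation}
For $d = 0$ and no conjugate points, \eqref{log bound} is due to B\'erard~\cite{Be} and Bonthonneau~\cite{Bo}. For geodesics in surfaces, see~\cite{CS,SXZ}. Wyman~\cite{W2} proved \eqref{log bound} for $d \leq n-2$ in negative curvature and asked about nonpositive curvature. The strongest results to date are those of Canzani and Galkowski~\cite[Theorem 4]{CG2}. For arbitrary $\Sigma$ they obtain \eqref{log bound} if $M$ has no conjugate points and $n - d > \frac{n+1}{2}$, or if $M$ has both nonpositive curvature and Anosov geodesic flow and $n - d \geq 2$. They conjecture that if the flow is Anosov, then for every $\Sigma$ the set $\Rec_\Sigma$ has measure zero~\cite{CG1} and the logarithmic improvement holds~\cite{CG2}.

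Our main result gives both conclusions in every codimension greater than one, and it needs no hyperbolicity. (Anosov metrics and nonpositively curved metrics have no conjugate points.)

\begin{thm}\label{log theorem}
Suppose $M$ has no conjugate points and $d \leq n-2$. Then for $\lambda \geq 2$,
\begin{equation}\label{log window}
	\sum_{\lambda_j \in [\lambda, \lambda + 1/\log \lambda]} \left| \int_\Sigma e_j \, d\mu \right|^2 \leq C \frac{\lambda^{n-d-1}}{\log \lambda},
\end{equation}
and in particular \eqref{log bound} holds. Moreover, for almost every $z \in SN^*\Sigma$ there are at most $n-1$ times $t \in \R$ with $\Phi_t z \in SN^*\Sigma$. Hence $\Rec_\Sigma$ has measure zero.
\end{thm}

The range of $d$ cannot be enlarged, since on the flat torus the eigenfunctions $e^{ijx_n}$ all equal $1$ on the hypersurface $x_n = 0$. By \eqref{kuznecov} and the pigeonhole principle, the right side of \eqref{log window} has the optimal order whenever $h \neq 0$.

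Theorem \ref{log theorem} comes from an estimate valid on every manifold. Let $\pi : S^*M \to M$ be the projection and $\gamma_z(t) = \pi \Phi_t z$. Let $\ind(z,T)$ be the Morse index of $\gamma_z|_{[-T,T]}$, that is, the number of times in $(-T,T)$ conjugate to $-T$, with multiplicity. We call $t \in \R$ a \emph{focal time} of $z \in SN^*\Sigma$ if the differential of $\pi \circ \Phi_t : SN^*\Sigma \to M$ at $z$ is not injective. If $d \leq n-2$, the fibers of $SN^*\Sigma$ have positive dimension, so $t = 0$ is a focal time of every $z$. We set
\begin{align*}
	K &= \{ z \in SN^*\Sigma : \pi z \in \supp \mu \},\\
	\Ess_\Sigma &= \Big\{ z \in \Rec_\Sigma : z \text{ has no focal time, or } \limsup_{T \to \infty} \frac{\ind(z,T)}{T} > 0 \Big\},
\end{align*}
and write $dz$ or $|\cdot|$ for the natural measure on $SN^*\Sigma$.

\begin{thm}\label{index theorem}
Let $M$ and $\Sigma$ be arbitrary.
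\begin{enumerate}
\item If every $z \in K$ has a focal time, in particular if $d \leq n-2$, there are $c, C > 0$ such that for $1 \leq T \leq c \log \lambda$,
\[
	\sum_{\lambda_j \in [\lambda, \lambda + 1/T]} \left| \int_\Sigma e_j \, d\mu \right|^2 \leq C \frac{\lambda^{n-d-1}}{T} \left( 1 + \int_K \ind(z,T) \, dz \right).
\]
\item If $\Ess_\Sigma$ has measure zero, then \eqref{little o} holds.
\end{enumerate}
\end{thm}

Since $\Ess_\Sigma \subset \Rec_\Sigma \subset \Loop_\Sigma$, part (2) contains the main theorem of~\cite{W1} and the recurrence criterion of~\cite{CG1}. We do not claim that its hypothesis is weaker than the averaged condition of~\cite{WX}. Part (1) applies also to geodesic spheres. On $S^n$ the index grows linearly and, as it must, part (1) gives no gain.

Hypersurfaces without focal points require a different argument. That $\Rec_\Sigma$ has measure zero for \emph{every} hypersurface was shown in~\cite{CG1} for Anosov surfaces and in constant negative curvature. We extend this to an open set of metrics in each dimension.

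\begin{thm}\label{pinched theorem}
Suppose the sectional curvatures of $M$ lie in $[-b^2,-a^2]$, where $0 < a \leq b < 2a$. Then for every submanifold $\Sigma$ of any dimension $d < n$, the set $\Rec_\Sigma$ has measure zero and \eqref{little o} holds.
\end{thm}

For hypersurfaces, Theorem \ref{pinched theorem} provides no rate, and we do not settle the conjectures for general Anosov metrics.

The analytic scheme, in which one discards a small set of directions and propagates the rest, is that of~\cite{SZ,STZ,W1}. We run it up to logarithmic times with Egorov's theorem, as in~\cite{CG2}. That only tangential returns of $SN^*\Sigma$ matter is also a theme of~\cite{CG2,WX}. The new point in Theorems \ref{log theorem} and \ref{index theorem} is that we count these returns and do not try to exclude them. Each nearly tangential return forces a focal time nearby, and Sturm theory limits the number of focal times. For Theorem \ref{pinched theorem} we start from a splitting found in~\cite{CG1}, and show that recurrence would produce arbitrarily large closed quadrilaterals of stable and unstable manifolds. Related rigidity questions for invariant sets of Anosov flows were studied by Zeghib~\cite{Zeg}.


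\section{Microlocal tools}

Write $\Lambda = SN^*\Sigma$ and $P = \sqrt{-\Delta_g}$. In proving our upper bounds we may split $\mu$ into finitely many pieces, so we assume $h$ is real with small support. The generator of the flow is nowhere tangent to $\Lambda$. Hence for small $\delta \in (0,1)$ and a neighborhood $O$ of $K$ in $\Lambda$, the map $(s,z) \mapsto \Phi_s z$ embeds $(-2\delta,2\delta) \times O$ onto a submanifold $\Gamma'$ of $S^*M$. For $G \subset K$ we set
\begin{align*}
	\Gamma_G &= \{ \Phi_s z : |s| \leq \delta, \ z \in G \},\\
	\tau_G(z,T,r) &= \big| \{ t \in [-T,T] : \dist(\Phi_t z, \Gamma_G) \leq r \} \big|,
\end{align*}
with distances taken in the Sasaki metric. The purpose of this section is to bound the integrals in terms of the mean of $\tau_G$.

\begin{prop}\label{microlocal prop}
There is a constant $C$ such that for all compact $G \subset K$, all $\lambda, T \geq 1$, and all $0 < r \leq 1$,
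\begin{multline*}
	\lambda^{-(n-d-1)} \sum_{\lambda_j \in [\lambda, \lambda + 1/T]} \left| \int_\Sigma e_j \, d\mu \right|^2 \\
	\leq C |K \setminus G| + \frac{C}{T} \left( 1 + \int_K \tau_G(z,T,r) \, dz \right) + \frac{C}{\lambda} \left( \frac{e^T}{r} \right)^C.
\end{multline*}
\end{prop}

Let $\mathcal S$ be the Fr\'echet space of smooth functions on $T^*M$ supported where $1/2 \leq |\xi|_g \leq 2$, and let $\Op$ be a semiclassical quantization with parameter $1/\lambda$ (see~\cite[Chapter 14]{Zw}). We extend $\Phi_t$ as the Hamilton flow of $p = |\xi|_g$. There is an integer $L$ such that for $a, a' \in \mathcal S$, in the $L^2$ operator norm,
\begin{equation}\label{calculus}
\begin{aligned}
	\Op(a) &= O(\|a\|_{C^L}),\\
	\Op(a)^* - \Op(\bar a) &= O(\lambda^{-1} \|a\|_{C^L}),\\
	\Op(a)\Op(a') - \Op(aa') &= O(\lambda^{-1} \|a\|_{C^L} \|a'\|_{C^L}),\\
	i[P,\Op(a)] - \Op(H_p a) &= O(\lambda^{-1} \|a\|_{C^L}).
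\end{aligned}
\end{equation}
For fixed symbols this is the standard calculus, and the dependence on a single $C^L$ norm follows from the uniform boundedness principle on $\mathcal S$. Iterating the time-one map gives $\|a \circ \Phi_t\|_{C^L} \leq C e^{C|t|} \|a\|_{C^L}$. Differentiating $e^{isP} \Op(a \circ \Phi_{t-s}) e^{-isP}$ in $s$ then yields Egorov's theorem in the form
\begin{equation}\label{egorov}
	e^{itP} \Op(a) e^{-itP} = \Op(a \circ \Phi_t) + O(\lambda^{-1} e^{C|t|} \|a\|_{C^L}).
\end{equation}

Fix a Schwartz function $\chi \geq 0$ with $\chi \geq 1$ on $[0,1]$ and $\supp \hat \chi \subset (-\delta,\delta)$, and put
\[
	u = \lambda^{-\frac{n-d-1}{2}} \chi(P - \lambda) \mu.
\]

\begin{lem}\label{state lemma}
If $\delta$ is small enough, there is a positive measure $\nu$ on $\Gamma_K$, with bounded density relative to $ds \, dz$, such that
\[
	\|u\|^2 = \nu(\Gamma_K) + O(\lambda^{-1}) \quad \text{ and } \quad \langle \Op(a) u, u \rangle = \int a \, d\nu + O(\lambda^{-1} \|a\|_{C^L})
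\]
for $a \in \mathcal S$, after possibly increasing $L$.
\end{lem}

\begin{proof}
This is the stationary phase computation behind \eqref{kuznecov}; compare~\cite{Zel,W1}. By uniform boundedness it suffices to treat a fixed $a$. Let $A$ be a semiclassical operator microlocalized in the shell above, with principal symbol $a$. For $|s| \leq \delta$, the operator $A_s = e^{-isP} A e^{isP}$ is of the same kind, with principal symbol $a \circ \Phi_{-s}$. By Fourier inversion,
\begin{equation}\label{state integral}
	\lambda^{n-d-1} \langle Au,u \rangle = \frac{1}{(2\pi)^2} \iint \hat \chi(s+t) \overline{\hat \chi(s)} e^{-it\lambda} \langle A_s e^{itP} \mu, \mu \rangle \, dt \, ds.
\end{equation}
Take Fermi coordinates $x = (x',\bar x)$ in which $\Sigma = \{\bar x = 0\}$ and $d\sigma = dx'$. On $\Sigma$ we have $p^2 = |\xi'|_{g_\Sigma}^2 + |\bar \xi|^2$. For $|t| \leq 2\delta$ the kernel of $A_s e^{itP}$ is, modulo $O(\lambda^{-\infty})$,
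\[
	\left( \frac{\lambda}{2\pi} \right)^n \int e^{i\lambda(S(t,x,\xi) - \langle y, \xi \rangle)} q(\lambda;s,t,x,\xi) \, d\xi.
\]
Here $S = \langle x,\xi \rangle + tp(x,\xi) + O(t^2|\xi|)$ is homogeneous of degree one in $\xi$. The amplitude $q$ has bounded derivatives, is supported where $|\xi|$ is comparable to $1$, and equals $a \circ \Phi_{-s} + O(\lambda^{-1})$ at $t = 0$.

Write $\bar \xi = \rho \omega$ with $\omega \in S^{n-d-1}$ and fix $s$, $x'$, and $\omega$. The phase in \eqref{state integral} is $S(t,(x',0),\xi) - \langle y',\xi' \rangle - t$. Its derivatives in $y'$, $\rho$, $t$, $\xi'$ vanish only when, successively, $\xi' = 0$, $t = 0$, $\rho = 1$, $y' = x'$. At this point the phase is zero, and its Hessian in $(y',\xi',t,\rho)$ is
\[
	\left[ \begin{array}{cccc} 0 & -I & 0 & 0 \\ -I & 0 & 0 & 0 \\ 0 & 0 & * & 1 \\ 0 & 0 & 1 & 0 \end{array} \right],
\]
with signature $0$ and determinant $\pm 1$. Stationary phase in these $2d+2$ variables gives
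\[
	\langle Au,u \rangle = (2\pi)^{-(n-d+1)} \iint a(\Phi_{-s} z) |\hat \chi(s)|^2 h(\pi z)^2 \, dz \, ds + O(\lambda^{-1}),
\]
which defines $\nu$. To compute $\|u\|^2$, take $A = \beta(P/\lambda)$ with $\beta \in C_0^\infty(1/2,2)$ equal to $1$ near $1$, so that $Au = u + O(\lambda^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{microlocal prop}]
Choose $b \in \mathcal S$ with $0 \leq b \leq 1$, $b = 1$ on $\Gamma_G$, and $\|b\|_{C^L} \leq Cr^{-L}$, whose restriction to $S^*M$ is supported within distance $r$ of $\Gamma_G$. Below, $\mathrm{Err}$ stands for any number or operator of size at most $C\lambda^{-1}(e^T/r)^C$.

Let $\Pi$ be the spectral projection of $P$ onto $[\lambda,\lambda+1/T]$. The quantity to be estimated is at most $\|\Pi u\|^2$. Set $v = \Op(b^2)u$. By \eqref{calculus} and Lemma \ref{state lemma},
\[
	\|u - v\|^2 = \int (1-b^2)^2 \, d\nu + \mathrm{Err} \leq C|K \setminus G| + \mathrm{Err}.
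\]
For $v$ we use Fourier inversion again:
\begin{equation}\label{time average}
	\|\Pi v\|^2 \leq \langle \chi(T(P-\lambda))v,v \rangle \leq \frac{C}{T} \int_{-T}^T |\langle e^{-itP}v,v \rangle| \, dt.
\end{equation}
Let $b_t = b \cdot (b \circ \Phi_t)$, and note $b_t \circ \Phi_{-t} = b_{-t}$. For $|t| \leq T$, \eqref{calculus} and \eqref{egorov} give
\begin{align*}
	\Op(b^2)^* e^{-itP} \Op(b^2) &= e^{-itP} \Op(b_t^2) + \mathrm{Err}\\
	&= \Op(b_{-t})^* e^{-itP} \Op(b_t) + \mathrm{Err}.
\end{align*}
Therefore
\[
	|\langle e^{-itP}v,v \rangle| \leq \|\Op(b_t)u\| \, \|\Op(b_{-t})u\| + \mathrm{Err} \leq \int (b_t^2 + b_{-t}^2) \, d\nu + \mathrm{Err}.
\]
Finally, $\int_{-T}^T b_t(\Phi_s z)^2 \, dt \leq \tau_G(z,T,r) + \delta$ for $z \in K$ and $|s| \leq \delta$. Inserting this in \eqref{time average} completes the proof.
\end{proof}


\section{Proof of Theorems \ref{log theorem} and \ref{index theorem}}

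Both theorems rest on the following bound for $\tau_G$.

\begin{prop}\label{geometric prop}
Let $G \subset K$ be a compact set, each of whose points has a focal time. There is a constant $C$ such that for all $T \geq 1$ and $0 \leq r \leq 1$,
\[
	\tau_G(z,T,r) \leq C(1 + \ind(z,T)) + \tau'(z) \qquad \text{ for } z \in K,
\]
where $\tau' \geq 0$ depends on $T$ and $r$ and satisfies $\int_K \tau' \, dz \leq Ce^{CT}r$.
\end{prop}

Let $\alpha$ be the contact form on $S^*M$ and $\Con = \ker \alpha$. We identify $\Con_w$ with the space of Jacobi fields $Y$ normal to $\gamma_w$, so that $D\Phi_t$ takes $(Y(0),Y'(0))$ to $(Y(t),Y'(t))$. A subspace $\ell \subset \Con_w$ is Lagrangian if it has dimension $n-1$ and $\langle Y,Z' \rangle = \langle Y',Z \rangle$ for $Y,Z \in \ell$. A focal time of $\ell$ is a zero of some nonzero $Y \in \ell$. The space $T_z\Lambda$ is Lagrangian, and its focal times are those of $z$. The two classical facts about focal times that we need are proved in Lemma \ref{sturm lemma} of the appendix.

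\begin{proof}[Proof of Proposition \ref{geometric prop}]
By cutting off finitely many local defining functions of $\Gamma'$, we obtain a smooth vector-valued function $F$ on $S^*M$ with $F(w) = 0$ and $\ker dF_w = T_w\Gamma'$ for all $w \in \Gamma_K$. For $w = \Phi_s z \in \Gamma_G$, the space
\[
	\ell(w) = \ker dF_w \cap \Con_w = D\Phi_s T_z\Lambda
\]
is a Lagrangian with a focal time. These spaces form a compact set. By Lemma \ref{sturm lemma}(2), there is an $R$ such that all Lagrangians in a neighborhood of this set have a focal time in $[-R,R]$. By compactness again, there is $\theta_0 > 0$ such that for Lagrangian $\ell \subset \Con_w$,
\begin{equation}\label{stable focusing}
	\dist(w,\Gamma_G) \leq \theta_0, \ \ \|dF_w|_\ell\| \leq \theta_0 \ \implies \ \ell \text{ has a focal time in } [-R,R].
\end{equation}
We may assume $r \leq \theta_0$, since otherwise we can take $\tau' = 2T$.

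For $|t| \leq T$, let $f_t$ be the restriction of $F \circ \Phi_t$ to $\Lambda$. Choose $A = Ce^{CT}$ which bounds both $\|D\Phi_{-t}\|$ and the $C^2$ norm of $f_t$ near $K$, and let $\theta = \theta_0/A$. We sort the times $t \in [-T,T]$ with $\dist(\Phi_t z,\Gamma_G) \leq r$ into two kinds.

The first kind are those with $\|df_t(z)\| \leq \theta$. For these, \eqref{stable focusing} applies to $\ell = D\Phi_t T_z\Lambda$, so $t$ lies within $R$ of a focal time of $z$. If $|t| < T-R$, this focal time is in $(-T,T)$. By Lemma \ref{sturm lemma}(1), the times of the first kind have measure at most
\[
	2R + 2R(n - 1 + \ind(z,T)).
\]

Let $\tau'(z)$ be the measure of the remaining times. By Fubini's theorem, it suffices to show for each $t \in [-T,T]$ that
\begin{equation}\label{sublevel}
	\big| \{ z \in K : |f_t(z)| \leq Cr, \ \|df_t(z)\| > \theta \} \big| \leq Ce^{CT}r.
\end{equation}
Cover $K$ by boundedly overlapping coordinate cubes of side $c\theta/A$, with $c$ small. If a cube meets the set in \eqref{sublevel}, then one partial derivative of one component of $f_t$ has size at least $\theta/C$ on the whole cube. On each line in that coordinate direction, the set has length at most $Cr/\theta$. It therefore fills a fraction at most $CAr/\theta^2$ of the cube. Summing over the cubes gives \eqref{sublevel}.
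\end{proof}

\begin{proof}[Proof of Theorem \ref{index theorem}]
For (1), apply Propositions \ref{microlocal prop} and \ref{geometric prop} with $G = K$ and $r = e^{-C_1T}$, where $C_1$ is large enough that $\int_K \tau' \, dz \leq C$. The last term in Proposition \ref{microlocal prop} is then $O(\lambda^{-1}e^{C_2T})$, which is $O(1/T)$ for $T \leq c\log\lambda$ and $c$ small.

For (2), fix $\epsilon > 0$. If $z \notin \Rec_\Sigma$, there are an integer $j$ and a choice of sign such that for $\pm t \geq j$, the point $\Phi_t z$ is never in $\Lambda$ within distance $1/j$ of $z$. Hence $K \setminus \Rec_\Sigma$ is a countable union of measurable sets $E$, each satisfying $\Phi_t E \cap E = \emptyset$ for all large $|t|$. The total time an orbit spends in $\Gamma_E$ is bounded by a constant depending only on $E$. Since $\Ess_\Sigma$ is null, we can choose a compact set $G_1$ in a finite union of such sets, and a compact set $G_2 \subset K \cap (\Rec_\Sigma \setminus \Ess_\Sigma)$, so that $G = G_1 \cup G_2$ satisfies $|K \setminus G| < \epsilon$.

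The function $\tau_{G_1}(z,T,0)$ is bounded. If the orbit of $z$ misses $G_2$, then $\tau_{G_2}(z,T,0) = 0$. If instead $\Phi_s z \in G_2$ for some $s$, then
\[
	\ind(z,T) \leq \ind(\Phi_s z, T+|s|) = o(T).
\]
Proposition \ref{geometric prop} with $r = 0$ now shows that $\tau_G(z,T,0)/T \to 0$ for almost every $z \in K$, as $T \to \infty$ through the integers. By dominated convergence we may fix first $T$, and then $r > 0$, so that
\[
	\frac1T \left( 1 + \int_K \tau_G(z,T,r) \, dz \right) < \epsilon.
\]
Proposition \ref{microlocal prop} gives $\limsup_{\lambda \to \infty} \lambda^{-(n-d-1)} |\int_\Sigma e_\lambda \, d\mu|^2 \leq C\epsilon$, with $C$ independent of $\epsilon$.
\end{proof}

For the last assertion of Theorem \ref{log theorem}, and again in the next section, we need a density point argument of the kind used in~\cite{WX}.

\begin{lem}\label{contact lemma}
For almost every $z \in \Lambda$, whenever $\Phi_t z \in \Lambda$, the submanifolds $\Phi_t\Lambda$ and $\Lambda$ have contact of infinite order at $\Phi_t z$.
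\end{lem}

\begin{proof}
Cover $\Lambda$ by countably many coordinate boxes $(s,y,\eta) \in \R \times \R^{n-1} \times \R^{n-1}$ in which the flow is generated by $\partial_s$ and $\Lambda = \{s = 0, \eta = 0\}$. A smooth function vanishes to infinite order at each density point of its zero set. So for almost every $z$, each of the countably many functions $\eta \circ \Phi_q|_\Lambda$, $q \in \mathbb Q$, which vanishes at $z$ does so to infinite order. If $\Phi_t z \in \Lambda$, then $\eta \circ \Phi_t = \eta \circ \Phi_q$ near $z$ for rational $q$ close to $t$. Hence $\eta \circ \Phi_t|_\Lambda$ vanishes to infinite order at $z$. The form $\alpha$ restricts to $ds$ on $\{\eta = 0\}$ and to zero on $\Phi_t\Lambda$. It follows that $s \circ \Phi_t|_\Lambda$ vanishes to infinite order at $z$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log theorem}]
Here $\ind(z,T) = 0$, so \eqref{log window} follows from Theorem \ref{index theorem}(1) with $T = c\log\lambda$. If $z$ is as in Lemma \ref{contact lemma} and $\Phi_t z \in \Lambda$, then $D\Phi_t T_z\Lambda = T_{\Phi_t z}\Lambda$. Since $d \leq n-2$, this makes $t$ a focal time of $z$. By Lemma \ref{sturm lemma}(1) there are at most $n-1$ of these.
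\end{proof}


\section{Proof of Theorem \ref{pinched theorem}}

By Theorems \ref{log theorem} and \ref{index theorem}(2), it remains to show that $\Rec_\Sigma$ is null when $\Sigma$ is a hypersurface. We suppose it is not, and derive a contradiction.

Write $X = S^*M$ and $m = n-1$. There is a continuous invariant splitting $\Con = E^u \oplus E^s$ into Lagrangians, and Jacobi field comparison~\cite{HI} gives, for $t \geq 0$,
\begin{equation}\label{rates}
	\|D\Phi_{\pm t}\| \leq Ce^{bt} \qquad \text{ and } \qquad \|D\Phi_{-t}|_{E^u}\| + \|D\Phi_t|_{E^s}\| \leq Ce^{-at}.
\end{equation}
Let $Z_j$ be the bundle of $j$-jets of $m$-dimensional submanifolds of $X$. Thus $Z_0 = X$ and $Z_1$ is a Grassmann bundle. For $j \geq 2$, $Z_j \to Z_{j-1}$ is an affine bundle on which diffeomorphisms of $X$ act by affine maps. Let $Z_\infty$ be the inverse limit, and let $J(z) \in Z_\infty$ and $J_j(z) \in Z_j$ be the jets of $\Lambda$ at $z$. We discard from $\Rec_\Sigma$ the null set of Lemma \ref{contact lemma}. Then for each $z \in \Rec_\Sigma$,
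\begin{equation}\label{jet recurrence}
	\Phi_{t_i}J(z) \to J(z) \qquad \text{ along some } t_i \to +\infty \text{ and along some } t_i \to -\infty.
\end{equation}

We first recover the splitting of~\cite{CG1}. If a subspace of $\Con_z$ meets $E^s$ trivially, its image under $D\Phi_t$ approaches $E^u$ as $t \to +\infty$. Applying this to a complement of $T_z\Lambda \cap E^s$ in $T_z\Lambda$ and using \eqref{jet recurrence}, we find
\begin{equation}\label{splitting}
	T_z\Lambda = V^u \oplus V^s \qquad \text{ with } V^u \subset E^u, \ V^s \subset E^s.
\end{equation}
Fix $k$ so that $\Rec_k = \{z \in \Rec_\Sigma : \dim V^u = k\}$ has positive measure.

We claim $0 < k < m$. Let $O \subset \Lambda$ be open and relatively compact, let $A = \{z \in \overline O : T_z\Lambda = E^s\}$, and form $\Gamma_A$ as before with a small $\delta$. By \eqref{rates}, $\Phi_t\Gamma_A$ has $n$-dimensional measure $O(e^{-at})$, which is integrable over $t > 0$. So almost every point of $\Gamma_A$ spends only a finite time in $\Gamma_A$ in the past. On the other hand, each point of $\Rec_0 \cap O$ returns to $A$ at arbitrarily large negative times. Hence $\Rec_0$ is null. Reversing time, so is $\Rec_m$.

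Let $E \subset \Lambda$ be the support of the restriction of $dz$ to $\Rec_k$, and let
\[
	\mathcal Y = \overline{ \{ \Phi_t J(z) : z \in E, \ t \in \R \} } \subset Z_\infty.
\]
The tangent plane of every jet in $\mathcal Y$ splits as in \eqref{splitting} with $\dim V^u = k$, since this condition is closed and invariant.

In coordinates in which submanifolds are graphs over $x \in \R^m$, a jet is a list $(x,(u_\beta))$ of derivatives, indexed by multiindices $\beta$. A map into $Z_\infty$, smooth into each $Z_j$, is \emph{holonomic} if
\begin{equation}\label{holonomic}
	du_\beta = \sum_i u_{\beta + \mathbf e_i} \, dx_i \qquad \text{ for all } \beta.
\end{equation}
This condition does not depend on coordinates, and the jets of an actual submanifold satisfy it. An \emph{unstable leaf} is a connected $k$-manifold $W$ with a holonomic map $W \to \mathcal Y$, whose projection to $X$ is an immersion which is everywhere tangent to $V^u$ and induces a complete metric on $W$. \emph{Stable leaves}, of dimension $m-k$, are defined in the same way with $V^s$. The flow carries leaves to leaves.

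\begin{prop}\label{compactness prop}
The set $\mathcal Y$ is compact, and each of its points lies on an unstable leaf and on a stable leaf.
\end{prop}

\begin{proof}
Call a compact smooth disc $D \subset X$ \emph{admissible} if $TD \subset \Con$ and $TD \cap E^s = 0$ everywhere. Write $D_t = \Phi_t D$ and $w_t = \Phi_t w$, and for $z$ in the interior of $D$ let
\[
	B_t(z,\rho) = \{ w \in D : \dist_{D_t}(w_t,z_t) \leq \rho \}.
\]
We say a quantity is \emph{eventually bounded} if its $\limsup$ as $t \to +\infty$ is at most a constant independent of $D$, $z$, and $\rho$.

\medskip
\emph{Step 1: The geometry of $D_t$ is eventually bounded.} This is a graph transform estimate in the manner of~\cite{HPS}, and it is our only use of $b < 2a$. The spaces $TD_t$ approach $E^u$ uniformly. So for large $t$, the map $\Phi_{T_0}$ stretches each vector in $TD_t$ by at least $1/\vartheta$, where $\vartheta = Ce^{-aT_0}$ and $C$ is independent of $D$ and $T_0$. Fix $T_0$ so that
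\[
	\vartheta \leq 1/4 \qquad \text{ and } \qquad \vartheta^2 \|D\Phi_{T_0}\| \leq 1/2.
\]
In normal coordinates at $w_t$, write $D_t$ as the graph of a function $g_t$ over its tangent space. If $(F_1,F_2)$ represents $\Phi_{T_0}$, then
\[
	g_{t+T_0}(F_1(x,g_t(x))) = F_2(x,g_t(x)).
\]
We differentiate $l \geq 2$ times at $0$, where the first derivatives of $g_t$ and $g_{t+T_0}$ vanish. This gives
\[
	\|D^l g_{t+T_0}(0)\| \leq \vartheta^l \|D\Phi_{T_0}\| \, \|D^l g_t(0)\| + Q_l \leq \tfrac12 \|D^l g_t(0)\| + Q_l,
\]
where $Q_l$ is bounded in terms of the derivatives of $g_t$ and $g_{t+T_0}$ at $0$ of order less than $l$. By induction on $l$, each $D^l g_t(0)$ is eventually bounded, uniformly in $w \in D$. The same is then true of the second fundamental form of $D_t$ and each of its covariant derivatives.

\medskip
\emph{Step 2: Density of $E$.} Let $D \subset \Lambda$ be admissible of dimension $k$. Fix $\rho$, let $z$ range over a compact subset of the interior of $D$, and let $t$ run through large multiples of $T_0$. The metrics pulled back from $D_t$ to $D$ grow by a factor at least $4$ at each step. Hence the balls $B_t(z,\rho)$ shrink to points, and if $t' \geq t$ and $B_{t'}(z',\rho)$ meets $B_t(z,\rho)$, then $B_{t'}(z',\rho) \subset B_t(z,3\rho)$. By Step 1, the logarithm of the Jacobian of $\Phi_{T_0}|_{D_t}$ is uniformly Lipschitz. Summing a geometric series, the Jacobian of $\Phi_t|_D$ varies by a bounded factor over $B_t(z,3\rho)$. With Step 1 this gives $|B_t(z,3\rho)| \leq C_{D,\rho}|B_t(z,\rho)|$. These are the properties needed for the Vitali covering argument, so Lebesgue's density theorem holds for these balls.

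A ball of fixed radius $\eta < 1$ centered in $B_t(z,\rho)$ occupies a fixed proportion of $B_t(z,\rho+1)$. So for almost every $z \in E \cap D$,
\begin{equation}\label{density}
	\sup_{w \in B_t(z,\rho)} \dist_{D_t}\big(w_t, \Phi_t(E \cap D)\big) \to 0 \qquad \text{ as } t \to \infty, \text{ for every } \rho.
\end{equation}
This extends from multiples of $T_0$ to all $t$, because the flow is Lipschitz for bounded times. We call such a pair $(z,D)$ \emph{good}. By \eqref{splitting}, $\Lambda$ is smoothly foliated by admissible $k$-discs near each point of $E$. By Fubini's theorem, almost every $z \in E$ belongs to a good pair. The same holds for the reversed flow, with discs of dimension $m-k$. Let $E_0$ be the set of points of $E \cap \Rec_k$ which belong to good pairs in both time directions. It is dense in $E$.

\medskip
\emph{Step 3: Bounds for the jets along $D_t$.} We prove two statements by induction on $j \geq 1$.
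\begin{itemize}
\item[($A_j$)] The jets $\Phi_t J_j(z)$, for $z \in E$ and $t \in \R$, lie in a compact subset of $Z_j$.
\item[($B_j$)] For each good pair and each $\rho$, the map $\sigma_{j,t} : w_t \mapsto \Phi_t J_j(w)$ on $\Phi_t B_t(z,\rho)$ takes values in a fixed compact set for large $t$, and its derivatives of each order are eventually bounded. The same holds for the reversed flow.
\end{itemize}
Statement ($A_1$) is trivial. In this step we deduce ($B_j$) from ($A_j$) and, if $j \geq 2$, from ($B_{j-1}$). The point is that $\sigma_{j,t}$ is a section of an affine bundle $\mathcal A_t$ with two properties, in suitable local trivializations:
\begin{itemize}
\item[(i)] $\Phi_{T_0}$ maps $\mathcal A_t$ to $\mathcal A_{t+T_0}$ affinely, with coefficients whose derivatives of each order are eventually bounded;
\item[(ii)] the values of $\sigma_{j,t}$ on $\Phi_t(E \cap D)$ are eventually bounded.
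\end{itemize}
For $j \geq 2$, let $\mathcal A_t$ be the pullback of $Z_j \to Z_{j-1}$ by $\sigma_{j-1,t}$. Then (i) follows from ($B_{j-1}$) and (ii) from ($A_j$).

For $j = 1$ we need an auxiliary hypersurface. Near $\pi z$, let $\Sigma'$ be the normal graph over $\Sigma$ of the squared distance to $\pi D$. It is tangent to $\Sigma$ along $\pi D$, and there the two second fundamental forms differ by a form with kernel $T(\pi D)$. So near $z$ its unit conormal bundle $\Lambda'$ contains $D$, and $T\Lambda' \cap T\Lambda = TD$ along $D$. Write $(TD)^\omega$ for the symplectic orthogonal of $TD$ in $\Con$; it contains $T\Lambda$ and $T\Lambda'$. The space $(T_zD)^\omega \cap E^s$ has dimension $m-k$ and contains $V^s$, so it equals $V^s$. Hence
\[
	T_z\Lambda' \cap E^s = T_z\Lambda' \cap V^s \subset T_zD \cap E^s = 0.
\]
After shrinking it around $z$, $\Lambda'$ is therefore an admissible disc, and Step 1 applies to $\Lambda'_t$ as well as to $D_t$. Let $\mathcal A_t$ be the bundle of linear complements to $T\Lambda'_t/TD_t$ in $(TD_t)^\omega/TD_t$. We regard $\sigma_{1,t}$ as its section $T\Lambda_t/TD_t$, where $\Lambda_t = \Phi_t\Lambda$, and we write each complement as the graph of a linear map over the orthogonal complement. The map induced by $D\Phi_{T_0}$ is block triangular, so it acts affinely on these linear maps, and (i) follows from Step 1. At points of $\Phi_t(E \cap D)$ we have $T\Lambda_t = TD_t \oplus V^s$. Since $T\Lambda'_t$ approaches $E^u$, its angle with $V^s \subset E^s$ is bounded below, which gives (ii).

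Now for $w \in B_t(z,\rho)$, use normal coordinates of $D_t$ on a ball of small fixed radius about $w_t$, and represent $\sigma_{j,t}$ there by a vector-valued function $s_t$. By (i),
\[
	s_{t+T_0} = P_t \cdot (s_t \circ \psi_t) + Q_t,
\]
where $\psi_t$ represents $\Phi_{-T_0}$, $\psi_t(0) = 0$, $\|D\psi_t\| \leq 1/2$, and $P_t$, $Q_t$, $\psi_t$ are eventually bounded in each $C^l$. Thus for large $t$,
\begin{equation}\label{contraction}
	\|D^l s_{t+T_0}\|_\infty \leq C_0 2^{-l} \|D^l s_t\|_\infty + C_l (1 + \|s_t\|_{C^{l-1}}),
\end{equation}
with $C_0$ independent of $l$. Take any $l \geq 2$ with $C_0 2^{-l} \leq 1/4$. By (ii) and \eqref{density}, used with radius $\rho+1$, we have $\|s_t\|_\infty \leq C + o(1)\|s_t\|_{C^1}$. Combining this with the interpolation inequality $\|s\|_{C^{l-1}} \leq \epsilon \|D^l s\|_\infty + C_\epsilon \|s\|_\infty$ yields, for large $t$,
\begin{equation}\label{interpolation}
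	\|s_t\|_{C^{l-1}} \leq 2\epsilon \|D^l s_t\|_\infty + C'_\epsilon.
\end{equation}
Let $N_t$ be the supremum of $\|D^l s_t\|_\infty$ over $w \in B_t(z,\rho)$, and recall $B_{t+T_0}(z,\rho) \subset B_t(z,\rho)$. With $\epsilon = 1/(8C_l)$, \eqref{contraction} and \eqref{interpolation} give $N_{t+T_0} \leq N_t/2 + C$ for large $t$. So $N_t$ is eventually bounded, and \eqref{interpolation} gives ($B_j$). The reversed flow is treated identically.

\medskip
\emph{Step 4: $(A_j)$ and $(B_j)$ imply $(A_{j+1})$.} A $(j+1)$-jet with tangent plane $\ell$ determines a linear map $\mathsf L : \ell \to TZ_j$, the differential of the $j$-jet along the submanifold. This map depends continuously on the jet. A set of $(j+1)$-jets over a compact subset of $Z_j$ is relatively compact if the maps $\mathsf L$ are bounded.

Let $z \in E_0$ and $t \in \R$, let $(z,D)$ be good, and take $t_i \to +\infty$ as in \eqref{jet recurrence}. By ($B_j$), at the jet $\Phi_{t+t_i}J(z)$ the restriction of $\mathsf L$ to $TD_{t+t_i}$ is bounded by a fixed constant for large $i$. These jets converge to $\Phi_t J(z)$, and these subspaces converge to its $V^u$. So at $\Phi_t J(z)$, the map $\mathsf L$ is bounded on $V^u$ independently of $z$ and $t$. Reversing time bounds it on $V^s$. As the angle between $E^u$ and $E^s$ is bounded below, ($A_{j+1}$) holds for $z \in E_0$, and by continuity for $z \in E$. This completes the induction and shows that $\mathcal Y$ is compact.

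\medskip
\emph{Step 5: Leaves.} Let $y \in \mathcal Y$. By \eqref{jet recurrence}, $y = \lim \Phi_{t_i}J(z_i)$, where the pairs $(z_i,D^i)$ are good and each $t_i$ can be taken as large as we like. Take $t_i$ so large that on the ball of radius $i$ about $\Phi_{t_i}z_i$ in $D^i_{t_i}$, the bounds of Steps 1 and 3 hold up to order $i$, the quantity in \eqref{density} is less than $1/i$, and the tangent spaces are within $1/i$ of $E^u$. By the Arzel\`a--Ascoli theorem for pointed immersions of bounded geometry, a subsequence of these balls and their jet maps converges smoothly on compact sets. The limit is complete, holonomic, and tangent to $E^u$, and it passes through $y$. It takes values in $\mathcal Y$ by \eqref{density}. It is thus an unstable leaf. Stable leaves are obtained by reversing time.
\end{proof}

We now lift everything to the universal cover $\tilde M$, and use the same letter for a point of a leaf, its jet, and its base point in $S^*\tilde M$. By \eqref{rates}, unstable and stable leaves lie in the strong unstable and stable manifolds $W^u$ and $W^s$.

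Since $\mathcal Y$ is compact, \eqref{holonomic} shows that the $1$-jet is uniformly Lipschitz along leaves. So $V^u$ and $V^s$ are uniformly continuous along leaves, and small balls in leaves are graphs of uniformly small slope. In particular there is $\epsilon_0 > 0$ such that every leaf contains two points at leaf distance $\epsilon_0$, and any two such points are at least $\epsilon_0/2$ apart in $S^*\tilde M$. The flow would contract a leaf of finite diameter to an arbitrarily small one, so leaves have infinite diameter. We also have:
\begin{equation}\label{proper}
	\text{the leaf distance from $w$ to $w'$ is bounded in terms of } \dist(\pi w,\pi w').
\end{equation}
Indeed, suppose $w$ and $w'$ are at leaf distance $R \geq \epsilon_0$ on an unstable leaf, and flow backward for a time $t$ until their leaf distance is $\epsilon_0$. Then $R \leq C\epsilon_0 e^{bt}$, while their original distance within $W^u$ is at least $\epsilon_0 e^{at}/C$. Lemma \ref{horosphere lemma}(4) now gives \eqref{proper}. Stable leaves are symmetric.

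The next lemma says that thin quadrilaterals of leaves close up to arbitrarily high order.

\begin{lem}\label{closing lemma}
Given $R$ and $N$, the following holds for all small enough $\eta > 0$. Let $x \in \mathcal Y$, let $x'$ be within leaf distance $R$ of $x$ on an unstable leaf, and let $y$ be within leaf distance $\eta$ of $x$ on a stable leaf. Then for any unstable leaf $W$ through $y$, there are $y' \in W$ and $y'' \in W^s(x')$ with
\[
	\dist(y',y'') \leq \eta^N \qquad \text{ and } \qquad \dist(x',y'') \leq 1.
\]
\end{lem}

\begin{proof}
Let $S$ be a stable leaf through $x'$. Suppose first that both given leaf distances are at most a small number $\epsilon$. In normal coordinates at $x$, write jets as graphs over the tangent plane $\ell$ of $x$, and let $Q$ be the Taylor polynomial of degree $l$ of the jet $x$. Consider a path of length $O(\epsilon)$ from $x$ made of arcs in leaves. Along it, the differences $u_\beta - \partial^\beta Q$ are bounded for $|\beta| = l+1$, and they start at zero for $|\beta| \leq l$. Integrating \eqref{holonomic} repeatedly shows that the path stays within $O(\epsilon^{l+1})$ of the graph of $Q$.

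This applies to the balls of radius $C_1\epsilon$ about $y$ in $W$ and about $x'$ in $S$. Their projections to $\ell = V^u \oplus V^s$ are graphs of small slope over $V^u$ and over $V^s$, respectively. The projections therefore intersect if $C_1$ is a large constant. Over an intersection point we find $y' \in W$ and $y'' \in S$ with $\dist(y',y'') = O(\epsilon^{l+1})$.

In general, define $t$ by $e^{(a+b)t} = 1/\eta$ and apply $\Phi_{-t}$. By \eqref{rates}, both leaf distances become at most $\epsilon = C_R e^{-at}$. Find two points as above and flow them forward by $t$. Their distance is then $O(e^{bt - (l+1)at})$, which is at most $\eta^N$ if $l$ is large and $\eta$ is small. The distance from $x'$ to $y''$ is $O(\epsilon)$, because stable leaves contract.
\end{proof}

We return to the proof of Theorem \ref{pinched theorem}. Let $\mathsf b_v$ be the Busemann function of $v \in S^*\tilde M$, as defined in the appendix. Fix $x \in \mathcal Y$, a point $x'$ on an unstable leaf $W_0$ through $x$, and a point $y$ on a stable leaf through $x$. We claim the quadrilateral closes exactly:
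\begin{equation}\label{quadrilateral}
	\text{there is } v \in W^u(y) \text{ with } \mathsf b_v = \mathsf b_{x'}.
\end{equation}
Join $x$ to $y$ by a path in the stable leaf, and let $\Omega \subset \tilde M$ be a closed ball containing its projection. Cut the path at points $x = y_0, y_1, \ldots, y_q = y$ into arcs of length at most $\eta = C/q$, and choose an unstable leaf $W_i$ through $y_i$ for $i \geq 1$. For large $q$ we construct $x_i \in W_i$ with $x_0 = x'$ and
\begin{equation}\label{small steps}
	\sup_\Omega |\mathsf b_{x_{i+1}} - \mathsf b_{x_i}| \leq \eta^2.
\end{equation}
Suppose $x_0,\ldots,x_i$ have been found. Then $\mathsf b_{x_i}(\pi y_i) \leq 1 + \sup_\Omega \mathsf b_{x'}$. By Lemma \ref{horosphere lemma}(3) and \eqref{proper}, the leaf distance from $y_i$ to $x_i$ is at most some $R$ independent of $i$ and $q$. Apply Lemma \ref{closing lemma} to $y_i$, $x_i$, $y_{i+1}$, and $W_{i+1}$, and let $x_{i+1}$ be the resulting point $y'$. If $N$ is large, \eqref{small steps} follows from Lemma \ref{horosphere lemma}(1) and (2).

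The endpoints $x_q$ lie in a bounded part of $W^u(y)$, and $\mathsf b_{x_q} - \mathsf b_{x'} = O(1/q)$ on $\Omega$. Any limit point $v$ as $q \to \infty$ satisfies $\mathsf b_v = \mathsf b_{x'}$ on $\Omega$, and hence everywhere. This proves \eqref{quadrilateral}.

Statement \eqref{quadrilateral} amounts to the vanishing of a cross ratio in the sense of~\cite{Ot}, which is impossible for large quadrilaterals. To see this, let $x'$ and $y$ tend to infinity in their leaves, as they can because $0 < k < m$. We have $\mathsf b_v = \mathsf b_{x'}$ and $\mathsf b_{-v} = \mathsf b_{-y}$, with $x' \in W^u(x)$ and $-y \in W^u(-x)$. By Lemma \ref{horosphere lemma}(1) and (3) and by \eqref{proper},
\begin{align*}
	2\dist(\pi x,\gamma_v) &\geq \mathsf b_v(\pi x) + \mathsf b_{-v}(\pi x)\\
	&\geq \dist(\pi x,\pi x') + \dist(\pi x,\pi y) - C \to \infty.
\end{align*}
But by Lemma \ref{horosphere lemma}(5),
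\[
	\gamma_v(+\infty) = \gamma_{x'}(+\infty) \to \gamma_x(-\infty) \qquad \text{ and } \qquad \gamma_v(-\infty) = \gamma_y(-\infty) \to \gamma_x(+\infty).
\]
So $\gamma_v$ converges to $\gamma_x$ traversed backward, which passes through $\pi x$. This contradiction proves Theorem \ref{pinched theorem}.


\section{Appendix: Jacobi field and horosphere tools}

The first part of the next lemma is a form of Sturm's separation theorem (see~\cite{Ar,Ly}). The second uses Green's bound for the Riccati equation~\cite{Gr}.

\begin{lem}\label{sturm lemma}
Let $M$ be compact and let $\ell \subset \Con_w$ be Lagrangian.
\begin{enumerate}
\item $\ell$ has at most $n - 1 + \ind(w,T)$ focal times in $(-T,T)$.
\item If $t_0$ is a focal time of $\ell$, then every Lagrangian close enough to $\ell$, at any nearby base point, has a focal time in $[t_0-1,t_0+1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $t_1 < \cdots < t_N$ be focal times in $(-T,T)$, with $0 \neq Y_i \in \ell$ and $Y_i(t_i) = 0$. Let $U_i$ equal $Y_i$ on $[-T,t_i]$ and $0$ on $[t_i,T]$. The derivative of $U_i$ jumps exactly at $t_i$. So the $U_i$ are independent, and no nontrivial combination of them is smooth. Write the Jacobi equation as $Y'' + \mathsf R Y = 0$, and let
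\[
	I(U,V) = \int_{-T}^T \langle U',V' \rangle - \langle \mathsf R U,V \rangle \, dt
\]
be the index form. For $i \leq j$, integration by parts gives $I(U_i,U_j) = -\langle Y_i(-T),Y_j'(-T) \rangle$. The right side is symmetric in $i$ and $j$ because $\ell$ is Lagrangian. Hence $I(U,U) = -\langle U(-T),U'(-T) \rangle$ on the span of the $U_i$.

The combinations with $U(-T) = 0$ form a space of dimension at least $N - (n-1)$. They vanish at both endpoints and satisfy $I(U,U) = 0$. If this dimension exceeded $\ind(w,T)$, one such $U \neq 0$ would lie in the $I$-orthogonal complement of a maximal negative subspace. Since $I \geq 0$ on that complement, $U$ would belong to the null space of $I$. It would then be a smooth Jacobi field, which is impossible.

(2) Let the sectional curvatures be at least $-\kappa^2$, with $\kappa > 0$. Suppose a Lagrangian $\tilde \ell$ has no focal time in $[t_0-1,t_0+1]$. On that interval $Y' = SY$ for all $Y \in \tilde \ell$, where $S$ is symmetric and $S' + S^2 + \mathsf R = 0$. For a parallel unit field $e$, the function $f = \langle Se,e \rangle$ satisfies $f' + f^2 \leq \kappa^2$. Since $f$ is finite on the whole interval, comparison gives $|f(t_0)| \leq \kappa \coth \kappa$. Thus $|Y'(t_0)| \leq \kappa \coth \kappa \, |Y(t_0)|$ for all $Y \in \tilde \ell$. This is a closed condition, and $\ell$ violates it.
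\end{proof}

Now let $M$ have curvature in $[-b^2,-a^2]$ with $a > 0$. For $v \in S^*\tilde M$ and $\zeta \in \tilde M$, set
\[
	\mathsf b_v(\zeta) = \lim_{t \to \infty} \big( \dist(\zeta,\gamma_v(t)) - t \big).
\]
Then $W^s(v)$ consists of the inward normals to the horosphere $\{\mathsf b_v = 0\}$, and $W^u(v) = -W^s(-v)$.

\begin{lem}\label{horosphere lemma} \
\begin{enumerate}
\item $\mathsf b_w = \mathsf b_v$ if $w \in W^s(v)$. Busemann functions which agree on an open set are equal. Also $\mathsf b_v + \mathsf b_{-v} \leq 2\dist(\,\cdot\,,\gamma_v)$.
\item $\mathsf b_v(\zeta)$ is H\"older continuous in $v$, uniformly for $v$ and $\zeta$ in compact sets.
\item If $w \in W^u(v)$, then $\mathsf b_w(\pi v) \geq \dist(\pi v,\pi w) - a^{-1}\log 2$.
\item The distance from $v$ to $w$ within $W^u(v)$ is bounded in terms of $\dist(\pi v,\pi w)$.
\item If $w \to \infty$ in $W^u(v)$, then $\gamma_w(+\infty) \to \gamma_v(-\infty)$. A geodesic depends continuously on its two distinct endpoints at infinity.
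\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard; see~\cite{HI}. For (1), a Busemann function is determined by its value and gradient at one point, and $\mathsf b_v + \mathsf b_{-v}$ is $2$-Lipschitz and vanishes on $\gamma_v$.

For (2), the angle at $\gamma_v(t)$ subtended by $\zeta$ and $\pi v$ is $O(e^{-at})$, so the limit defining $\mathsf b_v(\zeta)$ converges at that rate. By \eqref{rates},
\[
	|\mathsf b_v(\zeta) - \mathsf b_w(\zeta)| \leq Ce^{-at} + Ce^{bt}\dist(v,w),
\]
and we optimize in $t$.

For (3), $w$ is an outward normal to a convex horoball containing $\pi v$, so it makes an angle at least $\pi/2$ with the segment from $\pi w$ to $\pi v$. Comparison with curvature $-a^2$ gives
\[
	\cosh\big(a \dist(\pi v,\gamma_w(t))\big) \geq \cosh\big(a \dist(\pi v,\pi w)\big) \cosh(at),
\]
and we let $t \to \infty$.

For (4), two points of a horosphere at distance $\rho$ are joined within it by a path of length at most $\frac{2}{b}\sinh\frac{b\rho}{2}$, and horospheres have bounded second fundamental form~\cite{HI}.

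Part (5) follows from the Hopf parametrization, by which the endpoints at infinity identify the space of oriented geodesics homeomorphically with the pairs of distinct points of $\partial \tilde M$. In particular $w \mapsto \gamma_w(+\infty)$ is a homeomorphism from $W^u(v)$ onto $\partial \tilde M \setminus \{\gamma_v(-\infty)\}$.
\end{proof}


\end{document}
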